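\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Uniqueness and Peak Structure of Positive Solutions for Coupled Gross--Pitaevskii Equations beyond Bounded Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive solutions of singularly perturbed coupled Gross--Pitaevskii equations without assuming that they have one peak, or a bounded number of peaks. For star-shaped potential wells, which need not be convex or symmetric, we prove that there is exactly one positive solution when $\eps$ is small. For general potentials, we prove that positive solutions of mass $o(\eps^{N-1})$ consist of separated radial peaks and concentrate only at critical points. This order is optimal. For ring-shaped potentials in the plane, we classify the positive solutions that concentrate on the ring and have mass at most $c\,\eps/|\log\eps|$. There is exactly one for each number of peaks, up to rotations, and its peaks form a regular polygon. The main tool is an extension of an arbitrary positive solution to two more variables. It also gives the Gidas--Ni--Nirenberg symmetry theorem for these equations with decay at infinity replaced by sublinear growth of the mass, which is sharp.
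\end{abstract}

\noindent{\it Keywords:} Gross--Pitaevskii equations; multi-peak solutions; ring-shaped potentials; uniqueness; radial symmetry.

\noindent{\it MSC(2020):} 35J47, 35B25, 35B06, 35A02.

\section{Introduction}
We are concerned with positive solutions $u=(u_1,u_2)$, meaning $u_1>0$ and $u_2>0$, of
\begin{equation}\label{GP}
\begin{cases}
-\eps^2\Delta u_1+V_1(x)u_1=a_1u_1^3+\beta u_2^2u_1&\text{in }\R^N,\quad 1\le N\le3,\\
-\eps^2\Delta u_2+V_2(x)u_2=a_2u_2^3+\beta u_1^2u_2&\text{in }\R^N,
\end{cases}
\end{equation}
where $a_1,a_2,\beta>0$ and $\eps>0$ is small. These are standing waves of an attractive binary Bose--Einstein condensate in the traps $V_1,V_2$. The energy space $\mathcal X_\eps$ consists of the pairs $u\in H^1(\R^N)^2$ with $\int V_iu_i^2<\infty$. The energy of a solution is $\frac14\sum_i\int(\eps^2|\nabla u_i|^2+V_iu_i^2)$, so it controls the \emph{mass} $\int|u|^2$ when $\inf V_i>0$. One peak has mass and energy of order $\eps^N$.

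Blowing up \eqref{GP} at a point leads to
\begin{equation}\label{lim}
-\Delta u_i+\mu_iu_i=f_i(u)\ \text{ in }\R^N,\qquad f=\nabla F,\quad F(u)=\tfrac14\big(a_1u_1^4+a_2u_2^4+2\beta u_1^2u_2^2\big),
\end{equation}
with constants $\mu_i>0$. Suppose that $\mu_1=\mu_2=\mu$ and $\beta>\max\{a_1,a_2\}$. Let $w_0$ be the positive radial $H^1$ solution of $-\Delta w_0+\mu w_0=w_0^3$ \cite{Kw}, and put
\[
w=(\sqrt{\gamma_1}\,w_0,\sqrt{\gamma_2}\,w_0),\qquad \gamma_1=\frac{\beta-a_2}{\beta^2-a_1a_2},\quad\gamma_2=\frac{\beta-a_1}{\beta^2-a_1a_2}.
\]
We use two known facts about this case. Every positive solution of \eqref{lim} that decays at infinity is a translate of $w$ \cite{BS,WY}. The $H^1$ kernel of the linearization at $w$ is spanned by $\partial_1w,\dots,\partial_Nw$ \cite{DW}. Uniqueness for weak coupling, conjectured by Sirakov, was recently proved in \cite{CLWY}.

Concentrating solutions of \eqref{GP} were constructed in \cite{IT,LW,MPS,WS}. For one equation, local uniqueness of peak solutions goes back to \cite{CH,Gr} and was developed through local Pohozaev identities in \cite{CLL,DLY,GLW,LPWY}. Our starting point is the paper of Zeng and Zhou \cite{ZZ}. They proved that two \emph{single peak} solutions of \eqref{GP} with profile $w$ at a common power-type minimum coincide. For ring-shaped potentials they proved that the \emph{ground state} is unique up to rotations, and they left other peak solutions open.

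All these uniqueness theorems compare solutions whose shape is known beforehand. The usual way to determine the shape is to assume that the energy is $O(\eps^N)$. Blow-up limits then decay, and the theorem of Gidas, Ni and Nirenberg \cite{GNN} applies. The same assumption underlies the classical result that concentration occurs only at critical points \cite{Wa,MPS}.

This energy bound is not automatic. There are positive solutions concentrating on curves and spheres \cite{AMN,DKW,MSY}, and positive solutions with arbitrarily many peaks \cite{KW,WYan}. The limit equation also has many positive solutions that do not decay \cite{Da,Ma}. Symmetry results for such solutions assume decay in all directions but one \cite{FMR,GMX}, as does the recent planar classification of Wei and Yang \cite{WYang}. Our aim is to prove uniqueness and classification without the bound $O(\eps^N)$.

We first consider star-shaped wells.
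\begin{itemize}
\item[$(V)$] $V_i\in C^1(\R^N)$, $V_i(0)=\mu>0$ and $x\cdot\nabla V_i(x)>0$ for $x\ne0$. For some $m>0$,
\[
C^{-1}|x|^m\le x\cdot\nabla V_i(x)\le|x||\nabla V_i(x)|\le C|x|^m\quad\text{if }|x|\ge1 .
\]
Moreover $\nabla V_i(x)=\nabla h_i(x)+o(|x|^{q-1})$ as $x\to0$. Here $q>1$, the functions $h_i\ge0$ are $C^1$, convex and homogeneous of degree $q$, and $h_1+h_2>0$ off the origin.
\end{itemize}
The condition at $0$ holds at nondegenerate minima and at the minima considered in \cite[Theorem 1.1]{ZZ}.

\begin{thm}\label{T1}
Let $\beta>\max\{a_1,a_2\}$ and assume $(V)$. Then for every sufficiently small $\eps>0$, system \eqref{GP} has exactly one positive solution in $\mathcal X_\eps$.
\end{thm}

Nothing is assumed here about the energy, the number of peaks or their location. For general potentials, the next theorem shows how far the classical picture of concentration extends. It is local, and it allows $o(1/\eps)$ peaks.

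\begin{thm}\label{T2}
Let $\Omega\subset\R^N$ be open and let $V_1,V_2\in C^1(\Omega)$ be positive. Let $u_\eps$ be positive classical solutions of \eqref{GP} in $\Omega$ with
\begin{equation}\label{mass}
\int_\Omega|u_\eps|^2\,dx=o(\eps^{N-1}).
\end{equation}
Suppose that $x_\eps\to x_0\in\Omega$ and $\liminf_{\eps\to0}|u_\eps(x_\eps)|>0$. Then:
\begin{itemize}
\item[\rm(i)] along a subsequence, $u_\eps(x_\eps+\eps\,\cdot)$ converges in $C^2_{loc}$ to a nonzero solution of \eqref{lim}, with $\mu_i=V_i(x_0)$, which is radial about some point and decays at infinity;
\item[\rm(ii)] $t\nabla V_1(x_0)+(1-t)\nabla V_2(x_0)=0$ for some $t\in[0,1]$.
\end{itemize}
\end{thm}

The corresponding statement for entire solutions is the following.

\begin{thm}\label{T3}
Let $u$ be a positive classical solution of \eqref{lim} with
\[
\liminf_{r\to\infty}\frac1r\int_{B_r}|u|^2\,dx=0 .
\]
Then $u$ is radially decreasing about some point and decays at infinity.
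\end{thm}

\begin{rem}
Both growth conditions are optimal. If $V_1=V_2$ and $\beta>\max\{a_1,a_2\}$, a solution $v$ of the scalar cubic equation gives the solution $(\sqrt{\gamma_1}v,\sqrt{\gamma_2}v)$. The solutions of \cite{AMN,DKW,MSY} that concentrate on closed curves have mass of order $\eps^{N-1}$ and violate both conclusions of Theorem \ref{T2}. Dancer's solutions \cite{Da}, which are periodic in one variable and decay in the others, have linear mass growth.

Theorems \ref{T1}--\ref{T3} also hold for $-\eps^2\Delta u+Vu=u^p$, in every dimension and for every subcritical $p>1$; see Remark \ref{scalar}. To our knowledge they are new in that case too.
\end{rem}

We now turn to ring-shaped potentials, such as $\mu+(|x|-A)^2$.
\begin{itemize}
\item[$(R)$] $N=2$, and $V_i=V_i(|x|)\ge\mu>0$ is locally Lipschitz with $|V_i'(r)|\le C(1+r)^C$ and $\liminf_{r\to\infty}V_i(r)>\mu$. The set $\{V_1=V_2=\mu\}$ is the circle $\{|x|=A\}$, $A>0$. Each $V_i$ is $C^1$ near $A$, and
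\[
V_i'(A+t)=qb_i|t|^{q-2}t+o(|t|^{q-1})\ \text{ as }t\to0,\qquad q>1,\quad b_i\ge0,\quad b_1+b_2>0 .
\]
\end{itemize}

\begin{thm}\label{T4}
Let $\beta>\max\{a_1,a_2\}$ and assume $(R)$. There are $c_0,c_1>0$ with the following properties.
\begin{itemize}
\item[\rm(i)] For small $\eps$ and each integer $1\le k\le c_0/(\eps|\log\eps|)$, there is a positive solution $u_{\eps,k}\in\mathcal X_\eps$ of \eqref{GP} which is invariant under the dihedral group of order $2k$ and satisfies
\[
\sup_{x\in\R^2}\Big|u_{\eps,k}(x)-\sum_{j=1}^kw\Big(\frac{x-Ae^{2\pi\mathrm ij/k}}{\eps}\Big)\Big|\to0\quad\text{uniformly in }k.
\]
\item[\rm(ii)] Let $u_\eps\in\mathcal X_\eps$ be positive solutions which tend to $0$ uniformly outside every neighborhood of $\{|x|=A\}$ and satisfy $\int|u_\eps|^2\le c_1\eps/|\log\eps|$. Then for small $\eps$, $u_\eps$ is a rotation of one of the $u_{\eps,k}$.
\end{itemize}
\end{thm}

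No symmetry or profile is assumed in (ii). The potential exerts no force along the ring, so the positions of the peaks are fixed only by their interactions, which may be exponentially small. We know of no earlier uniqueness result of this kind even for a fixed $k\ge2$. We do not treat spheres in $\R^3$, and we do not claim that the order $\eps/|\log\eps|$ is optimal.

The main idea is as follows. If $\mathcal U(|y-P|^2)$ solves \eqref{lim}, then $U(y,s)=\mathcal U(|y-P|^2+s)$ solves the same system with $\Delta$ replaced by $\Delta_y+4s\partial_s^2$. The center is recovered from
\[
P=y-\frac{\nabla_yU_i}{2\,\partial_sU_i}.
\]
We show that \emph{every} bounded positive solution has an extension $U$ which solves this degenerate system and decreases in $s$. The right-hand side above then defines a local center. With $s=|\xi|^2$, $\xi\in\R^2$, this center satisfies a divergence form equation whose flux is controlled by the mass.

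The operator $4s\partial_s^2$ is an endpoint member of the family used by Caffarelli and Silvestre \cite{CS}. Dividing by a positive solution of the linearized equation is the device used for De Giorgi's conjecture in \cite{AC,BCN}. Our solutions are unstable and admit no such positive solution, but the extension supplies one.

Section 2 constructs the extension and proves Theorems \ref{T2} and \ref{T3}. Theorem \ref{T1} is proved in Section 3 and Theorem \ref{T4} in Section 4. We write $\la y\ra=1+|y|$, and $\la\cdot,\cdot\ra$ is the $L^2$ product.

\section{Extension and peak structure of positive solutions}
Let $D$ be $\R^N$, a ball or a strip. We consider
\begin{equation}\label{eq}
-\Delta u+W(y)u=Q(y)f(u)\ \text{ in }D,\qquad W={\rm diag}(W_1,W_2).
\end{equation}
Here $W_i$ and $Q$ are locally Lipschitz on $\overline D$ and have positive infima, and $Q$ is bounded. We have $Q\equiv1$ except in one step of Section 4. Our estimates are uniform on regions where
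\begin{equation}\label{coef}
\Lambda^{-1}\le W_i,\,Q\le\Lambda,\qquad|\nabla W_i|,\,|\nabla Q|\le\Lambda .
\end{equation}

If \eqref{coef} holds on $B_2(y)$, then every positive solution satisfies $|u(y)|\le C(\Lambda)$. This is the standard doubling and blow-up argument of \cite{PQS}. Indeed, the sum $v$ of the components of a blow-up limit would satisfy $-\Delta v\ge cv^3$ in $\R^N$, which has no positive solution for $N\le3$ \cite[Section 8]{QS}. Consequently each $u_i$ satisfies a uniform Harnack inequality.

We identify a function of $(y,s)\in D\times[0,\infty)$ with a function of $z=(y,\xi)\in D\times\R^2$ through $s=|\xi|^2$.

\begin{lem}\label{ext}
Let $u$ be a bounded positive solution of \eqref{eq}, continuous on $\overline D$. There is a solution $U$ of
\begin{equation}\label{eqU}
-\Delta_yU-4sU_{ss}+WU=Qf(U),\qquad U(\cdot,0)=u,\qquad0<U_i\le u_i,
\end{equation}
such that $U$ and $\zeta:=-U_s$ belong to $C^{2,1/2}_{loc}(D\times\R^2)$ and $\zeta_1,\zeta_2>0$. Moreover, whenever $B_{2L}(y_0)\subset D$,
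\begin{equation}\label{L4}
\int_{B_L(y_0)}|U(y,9L^2)|^4dy\le C\big(\inf_{B_{2L}(y_0)}Q\big)^{-2}L^{N-4}.
\end{equation}
\end{lem}

\begin{proof}
\emph{Construction.} Put $\mathcal A_i=-\Delta_y-4s\partial_s^2+W_i$ and $U^0=ue^{-\lambda s}$, where $2\lambda\ge\max_i\sup Qf_i(u)/u_i$. For $s>0$,
\[
Qf_i(U^0)-\mathcal A_iU_i^0=e^{-\lambda s}\big(4\lambda^2su_i-Qf_i(u)(1-e^{-2\lambda s})\big)>0 .
\]
Let $Y_t$ be the Brownian motion with generator $\Delta$ and $T$ its exit time from $D$. Let $S_t$ be an independent diffusion on $[0,\infty)$ with generator $4s\partial_s^2$, absorbed at $0$. With $e_i(t)=\exp(-\int_0^tW_i(Y))$, define
\[
U_i^{n+1}(y,s)=\mathbb E_{y,s}\Big[1_{\{T<\infty\}}e_i(T)U_i^0(Y_T,S_T)+\int_0^Te_i(t)\,\big(Qf_i(U^n)\big)(Y_t,S_t)\,dt\Big].
\]
By the Feynman--Kac formula, $\mathcal A_iU_i^{n+1}=Qf_i(U^n)$ in $D\times(0,\infty)$. Apply It\^o's formula to $U^0$ and to $u$, and recall that $f$ is increasing. This gives $U^0_i<U_i^1<U_i^2<\dots\le u_i$ for $s>0$. Since $S_t$ is stochastically increasing in its starting point, each $U^n$ is nonincreasing in $s$. The limit $U$ is therefore nonincreasing in $s$ and solves \eqref{eqU}.

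\emph{Proof of \eqref{L4}.} The function $f_i$ is convex in $u_i$ and increasing in the other variable. Hence
\[
\mathcal A_i(U_i-U_i^n)\ge Q\big(f_i(U)-f_i(U^n)\big)\ge Q\,\partial_if_i(U^n)(U_i-U_i^n).
\]
Thus $\mathcal A_i-Q\partial_if_i(U^n)$ has a positive supersolution. In the variable $t=\sqrt s$ we have $4s\partial_s^2=t\partial_t(t^{-1}\partial_t)$, so this operator is symmetric and nonnegative for the measure $t^{-1}dy\,dt$. Let $n\to\infty$ and test with $U_i\chi^2$, where $\chi\in C_c^\infty(D\times(0,\infty))$. Using \eqref{eqU} and $U_i^2\partial_if_i(U)-U_if_i(U)=2a_iU_i^4$, we get
\[
2a_i\int QU_i^4\chi^4\,\frac{dy\,dt}t\le4\int U_i^2\chi^2|\nabla_{y,t}\chi|^2\,\frac{dy\,dt}t .
\]
Take $\chi=1$ on $B_L(y_0)\times[2L,3L]$, with support in $B_{2L}(y_0)\times[L,4L]$. The Cauchy--Schwarz inequality and monotonicity in $t$ give \eqref{L4}.

\emph{Regularity.} The function $v=u-U$ satisfies $0\le v_i\le\lambda t^2u_i$, and locally $(\Delta_y+\partial_t^2-t^{-1}\partial_t)v=O(t^2)$. Gradient estimates on balls of radius $t/2$ give $v_t=O(t)$. So $\zeta=v_t/(2t)$ is locally bounded up to $s=0$. Since $\Delta_\xi=4s\partial_s^2+4\partial_s$ on radial functions, \eqref{eqU} and its derivative in $s$ read
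\begin{equation}\label{two}
\Delta_zU-WU+Qf(U)=-4\zeta,\qquad\mathcal L\zeta:=\big(\Delta_z-W+Qf'(U)\big)\zeta=0
\end{equation}
for $\xi\ne0$. The set $\{\xi=0\}$ has codimension two, so it is removable for bounded solutions. Schauder theory now gives the stated regularity.

\emph{Positivity.} We have $\zeta_i\ge0$ and $\Delta_z\zeta_i\le W_i\zeta_i$. So either $\zeta_i>0$ or $U_i\equiv u_i$. If $D=\R^N$, the second alternative contradicts \eqref{L4} as $L\to\infty$. Otherwise $T<\infty$ almost surely, and the boundary term in the formula above gives $U_i<u_i$ for $s>0$.
\end{proof}

For a small $\delta>0$ let
\[
\Sigma=\{y\in D:|u(y)|\ge\delta\},\qquad d(y)={\rm dist}(y,\Sigma).
\]
We always take $\delta$ so small that, under \eqref{coef}, $Qf_i(v)\le\frac12W_iv_i$ whenever $v\ge0$ and $|v|\le\delta$.

\begin{lem}\label{est}
Suppose that \eqref{coef} holds on $B_{2\rho}(y)\subset D$, with $\rho$ large. The constants below, and the required size of $\rho$, depend only on $\Lambda,a_i,\beta,\delta$ and, in {\rm(ii)}, on $\delta'$.
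\begin{itemize}
\item[\rm(i)] For $z=(y,\xi)$,
\[
\|U\|_{C^{2,1/2}(B_1(z))}+\|\zeta\|_{C^{2,1/2}(B_1(z))}\le Ce^{-\sigma\min\{\rho,\ d(y)+|\xi|\}} .
\]
\item[\rm(ii)] If $u_i(y)\ge\delta'>0$, then $\zeta_i(z)\ge ce^{-C|z-(y,0)|}$ for $|z-(y,0)|\le\rho$.
\item[\rm(iii)] Let $\beta>\max\{a_1,a_2\}$ and $Q\equiv1$. There is $\delta_1>0$ such that, if $y\in\Sigma$ and $|W_1-W_2|\le\delta_1$ on $B_{1/\delta_1}(y)$, then $u_1(y),u_2(y)\ge\delta_1$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Outside $\Sigma$ we have $\Delta u_i\ge u_i/(2\Lambda)$. The usual exponential barrier gives $|U|\le|u|\le Ce^{-\sigma\min\{\rho,d(y)\}}$ near $y$. By \eqref{L4}, interior gradient estimates and monotonicity, there is $L_0\ge1$ such that $|U|\le\delta$ on $B_{3\rho/2}(y)\times\{t\ge L_0\}$. On this set $(\Delta_y+\partial_t^2-t^{-1}\partial_t)U_i\ge U_i/(2\Lambda)$, so also $|U|\le Ce^{-\sigma\min\{\rho,t\}}$ near $y$. These two bounds give the desired bound for $|U|$.

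Next, $\zeta_1+\zeta_2$ is a nonnegative subsolution of $-\Delta_z-C$. Hence
\[
\sup_{B_2(z)}|\zeta|\le C\int_{B_3(z)}(\zeta_1+\zeta_2)\le C\int_{B_3(y)}\big|U\big(y',(|\xi|-3)_+^2\big)\big|\,dy' .
\]
Elliptic estimates for \eqref{two} complete the proof.

(ii) By Harnack's inequality and \eqref{L4}, for a large fixed $L$,
\[
\int_{B_1(y)}\int_0^{9L^2}\zeta_i\,ds\,dy'=\int_{B_1(y)}\big(u_i-U_i(\cdot,9L^2)\big)\ge c .
\]
Since $\Delta_z\zeta_i\le\Lambda\zeta_i$, the claim follows from the weak Harnack inequality along a chain of balls.

(iii) Otherwise, along a sequence, say $u_2(y)\to0$. By Harnack's inequality, after translation, $u_2\to0$, $u_2/u_2(y)\to\phi>0$ and $u_1\to v>0$ locally uniformly. For a common limit $W_\infty$ of $W_1$ and $W_2$,
\[
-\Delta v+W_\infty v=a_1v^3,\qquad-\Delta\phi+W_\infty\phi=\beta v^2\phi\quad\text{in }\R^N.
\]
Test the nonnegative operator $-\Delta+W_\infty-\beta v^2$ with $v\chi^2$. We get $(\beta-a_1)\int v^4\chi^4\le4\int v^2\chi^2|\nabla\chi|^2$. So $\int_{B_L}v^4\le CL^{N-4}$ for all $L$, a contradiction.
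\end{proof}

Fix a unit vector $e\in\R^N$ with $\partial_eQ\equiv0$, and define
\begin{equation}\label{center}
\psi=\tfrac12\partial_eU+(e\cdot y)\zeta,\qquad\Gamma_i=\frac{\psi_i}{\zeta_i}=e\cdot y+\frac{\partial_eU_i}{2\zeta_i},\qquad g_i=\tfrac12\,\partial_eW_i\,U_i .
\end{equation}
Thus $\Gamma_i$ is the $e$-coordinate of the local center. The growing factor $e\cdot y$ cancels in its flux:
\begin{equation}\label{flux}
J_i:=\zeta_i^2\nabla_z\Gamma_i=\zeta_i^2\,(e,0)+\tfrac12\big(\zeta_i\nabla_z\partial_eU_i-\partial_eU_i\nabla_z\zeta_i\big).
\end{equation}

\begin{lem}\label{key}
Let $\gamma=2\beta QU_1U_2\zeta_1\zeta_2$. For a nondecreasing Lipschitz function $\varphi$ put
\[
\mathcal D_\varphi=\sum_i\varphi'(\Gamma_i)\zeta_i^2|\nabla\Gamma_i|^2+\gamma(\Gamma_1-\Gamma_2)\big(\varphi(\Gamma_1)-\varphi(\Gamma_2)\big)\ge0 .
\]
For every Lipschitz $\eta$ with compact support in $D\times\R^2$ and every $t_0\in\R$,
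\begin{gather}
\int\eta\,\mathcal D_\varphi\,dz=-\sum_i\int\varphi(\Gamma_i)\big(J_i\cdot\nabla\eta+\eta\,\zeta_ig_i\big)dz,\label{I1}\\
\frac12\sum_i\int\eta^2\zeta_i^2|\nabla\Gamma_i|^2dz+\int\eta^2(\psi-t_0\zeta)\cdot g\,dz\le2\int|\nabla\eta|^2|\psi-t_0\zeta|^2dz .\label{I2}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{two}, $\mathcal L\partial_eU=-4\partial_e\zeta+2g$ and $\mathcal L((e\cdot y)\zeta)=2\partial_e\zeta$. Hence $\mathcal L\psi=g$. For $\{i,j\}=\{1,2\}$ it follows that
\[
{\rm div}\,J_i=\zeta_i\Delta\psi_i-\psi_i\Delta\zeta_i=\zeta_ig_i+\gamma(\Gamma_i-\Gamma_j).
\]
Multiplying by $\eta\varphi(\Gamma_i)$, integrating and summing gives \eqref{I1}. For \eqref{I2}, take $\varphi(t)=t-t_0$, replace $\eta$ by $\eta^2$ and use Young's inequality.
\end{proof}

\subsection{Proofs of Theorems \ref{T2} and \ref{T3}}
For Theorem \ref{T2}, put $u(y)=u_\eps(x_\eps+\eps y)$, $W_i(y)=V_i(x_\eps+\eps y)$, $R=r_0/\eps$ and $D=B_{8R}$, where $r_0$ is small and fixed. Then $|\nabla W_i|\le C/R$. For Theorem \ref{T3}, put $R=\infty$ and $D=\R^N$; the solution is bounded by the a priori estimate following \eqref{coef}. In both cases we decrease $\delta$ so that $0\in\Sigma$, and we set
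\[
M(r)=\int_{B_r}|u|^2dy,\qquad\omega(z)=e^{-\sigma(d(y)+|\xi|)}.
\]

For $|z|\le2R$ we have $d(y)+|\xi|\le4R$. After decreasing $\sigma$, the norms in Lemma \ref{est}(i) are therefore at most $C\omega(z)$ on this ball. If $P$ is a point of $\Sigma$ nearest to $y$, Harnack's inequality gives
\[
e^{-\sigma d(y)}\le C\int_{B_1(P)}e^{-\sigma|y-y'|}|u(y')|^2dy'.
\]
Hence, for $1\le r\le R$,
\begin{equation}\label{cover}
M(r)\ge c,\qquad\int_{|z|<2r}\omega\,dz\le CM(5r).
\end{equation}
By \eqref{flux}, $|J_i|\le C\omega^2$. Also $|\zeta_ig_i|\le C\omega^2/R$. So \eqref{I1}, with a cutoff between the radii $r$ and $2r$, yields
\begin{equation}\label{defect}
\int_{|z|<r}\mathcal D_\varphi\,dz\le C\,\frac{M(5r)}r\qquad\text{whenever }|\varphi|\le1 .
\end{equation}

\medskip\noindent{\bf Proof of Theorem \ref{T3}.}
Take $\varphi=\frac2\pi\arctan$ and let $r\to\infty$ along a suitable sequence. Then $\mathcal D_\varphi\equiv0$, so $\Gamma_1=\Gamma_2$ is constant. Doing this for each coordinate direction gives a point $P$ with $\nabla_yU_i=2(y-P)\partial_sU_i$. Thus $U$ is constant on each paraboloid $|y-P|^2+s={\rm const}$, and
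\[
u(y)=U(P,|y-P|^2).
\]
This function is radially decreasing, and it decays by Lemma \ref{est}(i).\qed

\medskip\noindent{\bf Proof of Theorem \ref{T2}.}
(i) By \eqref{mass}, $M(5R)=o(R)$. Along a subsequence, $U$ and $\zeta$ converge in $C^2_{loc}$. If a component of $u$ has a nonzero limit, then the limit of $\zeta_i$ is positive by Lemma \ref{est}(ii), and $\Gamma_i$ converges in $C^1_{loc}$. By \eqref{defect} with $r=R$, the limit of $\Gamma_i$ is constant. If both components survive, the two constants agree. We conclude as in the previous proof.

(ii) Suppose not. Then there is $e$ with $\partial_eV_i(x_0)>0$ for $i=1,2$. For small $r_0$ this gives $g_i\ge cU_i/R$ on $D\times\R^2$. Let $\sqrt R\le r\le R$ and put $\vartheta=M(5r)/r$. We claim that every unit cube $\mathcal Q\subset\{|z|<r\}$, with center $z_0=(y_0,\xi_0)$, satisfies
\begin{equation}\label{cube}
\int_{\mathcal Q}|J_i|\,dz\le C\vartheta^{1/4}\omega(z_0).
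\end{equation}

This is clear if $\vartheta\ge1$. Otherwise let $b=4\vartheta^{-1/2}$, and use \eqref{defect} with $\varphi(t)$ equal to $(t-e\cdot y_0)/b$ truncated at $\pm1$. By the Cauchy--Schwarz inequality,
\[
\int_{\mathcal Q\cap\{|\Gamma_i-e\cdot y_0|<b\}}|J_i|\le C\omega(z_0)(b\vartheta)^{1/2}.
\]
On the rest of $\mathcal Q$, \eqref{center} gives $\zeta_i\le C\omega/b$. Since $\zeta_i\ge0$ and its local $C^2$ norm is at most $C\omega$, Taylor's formula gives $|\nabla\zeta_i|^2\le C\omega\zeta_i$. Thus $|J_i|\le C\omega^2b^{-1/2}$ there, by \eqref{flux}. This proves \eqref{cube}.

Now use \eqref{I1} with $\varphi\equiv1$ and a cutoff $\eta$ between the radii $r/4$ and $r/2$. By \eqref{cube} and \eqref{cover},
\[
\frac cR\int\eta\,U\cdot\zeta\,dz\le\frac Cr\,\vartheta^{1/4}M(5r)=C\vartheta^{5/4}.
\]
On the other hand, by Lemma \ref{est}(i) and $M\ge c$, for large $R$,
\[
\int\eta\,U\cdot\zeta\,dz\ge\frac\pi2\int_{B_{r/8}}\big(|u|^2-|U(y,r^2/64)|^2\big)dy\ge M(r/8).
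\]
In terms of $\widetilde M(r)=R^4r^{-5}M(r)$, we have proved
\[
\widetilde M(r/8)\le C\,\widetilde M(5r)^{5/4}\qquad\text{for }\sqrt R\le r\le R .
\]
Since $\widetilde M(5R)=o(1)$, iteration gives $\widetilde M(r)\le1$ for some $r\in[\sqrt R/8,5\sqrt R]$. But for such $r$, \eqref{cover} gives $\widetilde M(r)\ge cR^{3/2}$. This is a contradiction.\qed

\section{Uniqueness of positive solutions for star-shaped potentials}
From now on $\beta>\max\{a_1,a_2\}$. We use the variable $y=x/\eps$ and write
\[
W_i(y)=V_i(\eps y),\qquad\cP(v)=-\Delta v+Wv-f(v),\qquad\|v\|^2=\int\big(|\nabla v|^2+Wv\cdot v\big).
\]
Positive solutions in $\mathcal X_\eps$ are bounded and tend to zero at infinity, by standard subsolution estimates. Under $(V)$ or $(R)$, a positive ground state exists for small $\eps$. After translation it converges to $w$ in $H^1$, and its peak approaches the set $\{V_1=V_2=\mu\}$ in the variable $x$. See \cite[Theorem 1.2]{ZZ} and \cite{WS}.

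We begin with a quantitative form of the local uniqueness argument of \cite{CLL,DLY,ZZ}, stated so as to cover both $(V)$ and $(R)$. Under $(V)$ let $O=0$. Under $(R)$ let $O=(A/\eps,0)$ and $h_i(y)=b_i|y_1|^q$, and let $\theta$ be the polar angle. In both cases
\begin{equation}\label{dW}
\eps^{-q}\nabla W_i(O+y)\to\nabla h_i(y)\ \text{ locally uniformly},\qquad\eps^{-q}|\nabla W_i(O+y)|\le C\la y\ra^C.
\end{equation}

The function $\cH(P)=\sum_i\int h_i(y)w_i^2(y-P)\,dy$ is smooth and convex. Since $w_i>0$, its Hessian vanishes only in directions along which both $h_i$ are affine. So $D^2\cH$ is positive definite under $(V)$. Under $(R)$ its kernel is $\R e_2$, and its critical points are those with $P_1=0$.

We call a sequence $v=v_\eps$ a \emph{peak at $P$} if $|v(y)|\le Ce^{-\sigma|y-O|}$ and $\|v-w(\cdot-O-P)\|\to0$.

\begin{lem}\label{loc}
\begin{itemize}
\item[\rm(i)] If $v$ is a peak at $P$ and $\|\cP(v)\|_2=o(\eps^q)$, then $\nabla\cH(P)=0$.
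\item[\rm(ii)] Let $v$ and $\Phi$ be peaks at $P$ with $\cP(\Phi)=0$. Under $(R)$ assume also that $\la v-\Phi,\Phi_\theta\ra=0$. Then $\|v-\Phi\|\le C\eps^{-q}\|\cP(v)\|_2$ for small $\eps$.
\item[\rm(iii)] Under $(R)$, with $\Phi$ as in {\rm(ii)}, every $\phi$ of finite norm satisfies
\[
\|\phi\|\le C\eps^{-q}\big(\|\cP'(\Phi)\phi\|_2+|\la\phi,\Phi_\theta\ra|\big).
\]
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{dW} and the Pohozaev identity
\begin{equation}\label{Poh}
\sum_i\int\partial_jW_i\,v_i^2=-2\la\cP(v),\partial_jv\ra .
\end{equation}
Suppose that (ii) fails along a sequence, and let $\phi=(v-\Phi)/\|v-\Phi\|$. Then
\[
-\Delta\phi+W\phi-\mathcal M\phi=o(\eps^q)\ \text{ in }L^2,\qquad\mathcal M=\int_0^1f'\big(tv+(1-t)\Phi\big)dt,
\]
and $\mathcal M$ decays uniformly away from $O$. By the nondegeneracy of $w$, along a subsequence $\phi(O+\cdot)\rightharpoonup(\nu\cdot\nabla)w(\cdot-P)$ for some $\nu\in\R^N$. Testing with $\phi$ gives $\int\mathcal M\phi\cdot\phi\to1$, so $\nu\ne0$.

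Subtracting \eqref{Poh} for $\Phi$ from \eqref{Poh} for $v$ gives $\sum_i\int\eps^{-q}\partial_jW_i(v_i+\Phi_i)\phi_i\to0$. By \eqref{dW} this says that $D^2\cH(P)\nu=0$. Under $(V)$ this is impossible. Under $(R)$ it forces $\nu_1=0$. Moreover $(\eps/A)\Phi_\theta(O+\cdot)\to\partial_2w(\cdot-P)$ in $L^2$, so the orthogonality forces $\nu_2=0$. This is again a contradiction.

The proof of (iii) is the same with $\mathcal M=f'(\Phi)$. In place of \eqref{Poh} one pairs $\phi$ with $\cP'(\Phi)\partial_j\Phi=-(\partial_jW)\Phi$.
\end{proof}

The next lemma is the global part of the argument.

\begin{lem}\label{confine}
Assume $(V)$. There are $C,\sigma>0$ such that, for small $\eps$, every positive solution of $\cP(u)=0$ with $\|u\|<\infty$ satisfies $|u(y)|\le Ce^{-\sigma|y|}$.
\end{lem}

\begin{proof}
Let $\kappa(y)=(1+\eps|y|)^{m/2}$. On $B_{2/\eps}(y)$, each $W_i$ is comparable to $\kappa(y)^2$ and $|\nabla W_i|\le C\eps\kappa(y)^2$. In this proof let $\Sigma=\{|u|\ge\delta\kappa\}$, with $\delta$ small, and $d={\rm dist}(\cdot,\Sigma)$. Outside $\Sigma$ we have $\Delta u_i\ge\frac\mu2u_i$. So $\Sigma$ is compact and nonempty, and it suffices to show that $\Sigma\subset B_C$.

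Let $U$ be the extension on $D=\R^N$. The properties in Lemma \ref{ext} are invariant under $U\mapsto\kappa^{-1}U(\cdot/\kappa)$ in the variable $z$, for constant $\kappa$, with $W$ rescaled accordingly. At each $y$ we rescale by $\kappa=\kappa(y)$ and apply Lemma \ref{est}(i) with $\rho=\kappa/\eps$. This gives
\begin{equation}\label{scaled}
\kappa^{-1}|U|+\kappa^{-2}|\nabla U|+\kappa^{-3}|\zeta|\le C\big(e^{-\sigma\kappa(d(y)+|\xi|)}+e^{-\sigma\kappa/\eps}\big).
\end{equation}
The last term, times any polynomial weight in $y$ and $1/\eps$, has integral $O(e^{-c/\eps})$ over $\{|\xi|\le2/\eps\}$.

Use \eqref{I2} with $t_0=0$ and $\eta=\chi(\eps|\xi|)\chi(|y|/n)$, where $\chi$ cuts off between $1$ and $2$. Sum over the coordinate directions and let $n\to\infty$. By \eqref{scaled},
\[
\sum_i\int\chi(\eps|\xi|)^2\big(2U_i\zeta_i\;y\cdot\nabla W_i+U_i\nabla_yU_i\cdot\nabla W_i\big)dz\le Ce^{-c/\eps}.
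\]
Integrating in $\xi$ and using \eqref{scaled} again, we obtain
\begin{equation}\label{virial}
\sum_i\int u_i^2\;y\cdot\nabla W_i\,dy\le C\int_{\{d\le1/\eps\}}|\nabla W|\,\kappa\,e^{-\sigma\kappa d}\,dy+Ce^{-c/\eps}.
\end{equation}

Let $\varpi(r)=r^q$ for $r\le1$ and $\varpi(r)=r^m$ for $r\ge1$. By $(V)$,
\[
|\nabla W(y)|\le C\frac{\varpi(\eps\la y\ra)}{\la y\ra},\qquad\sum_iy\cdot\nabla W_i\ge c\,\varpi(\eps|y|).
\]
For any fixed $r_1>0$, each term of the last sum satisfies such a lower bound when $\eps|y|\ge r_1$.

Choose a maximal family of points $P_j\in\Sigma$ for which the balls $B_{1/\kappa_j}(P_j)$ are disjoint, where $\kappa_j=\kappa(P_j)$. The family is finite. Put $\varpi_j=\varpi(\eps\la P_j\ra)$. By Harnack's inequality, at least one component of $u$ exceeds $c\kappa_j$ on the $j$th ball. By Lemma \ref{est}(iii), both do if $\eps|P_j|\le2r_1$ and $r_1$ is small. Every point of $\Sigma$ lies within $C/\kappa_j$ of some $P_j$. Therefore \eqref{virial} implies
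\[
c\sum_{|P_j|\ge2}\kappa_j^{2-N}\varpi_j\le C\sum_j\frac{\kappa_j^{2-N}\varpi_j}{\kappa_j\la P_j\ra}+Ce^{-c/\eps}.
\]
For a large fixed $K_0$, the terms on the right with $|P_j|\ge K_0$ are absorbed by the left. There are boundedly many other terms, and each is $O(\eps^q)$. Hence $\kappa_j^{2-N}\varpi_j\le C\eps^q$ for all $j$. Since $N\le3$, we have $\kappa_j^{2-N}\varpi_j\ge c\min\{1,(\eps|P_j|)^q\}$. Thus $|P_j|\le C$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T1}.}
Existence was recalled above. Take any sequence of positive solutions with $\eps\to0$. By Lemma \ref{confine} and Lemma \ref{est}(iii), a subsequence converges to a decaying solution of \eqref{lim} with $\mu_1=\mu_2=\mu$ and two positive components. This limit is a translate of $w$, so the subsequence is a peak at some $P$. By Lemma \ref{loc}(i), $P$ is the unique critical point of $\cH$. If there were two different positive solutions along a sequence $\eps\to0$, both would be peaks at $P$. This contradicts Lemma \ref{loc}(ii).\qed

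\begin{rem}\label{scalar}
For $f(u)=u^p$ with $p>1$ and $(N-2)p<N+2$, the proofs of Theorems \ref{T1}--\ref{T3} need only the following changes.
\begin{itemize}
\item The a priori bound uses the Liouville theorem of \cite{GS}. The facts about $w$ are those of \cite{GNN,Kw}, and Lemma \ref{est}(iii) is not needed.
\item In Lemma \ref{ext} take $4\lambda\ge(p-1)\sup Qu^{p-1}$ and test with $U\chi^{(p+1)/(p-1)}$. Then \eqref{L4} becomes $\int_{B_L}U^{p+1}\le CL^{N-2(p+1)/(p-1)}$, whose exponent is negative. The H\"older exponent $1/2$ becomes $\min\{1/2,p-1\}$.
\item In Lemma \ref{confine} the amplitude $\kappa$ becomes $\kappa^{2/(p-1)}$, and $\kappa_j^{2-N}$ becomes $\kappa_j^{4/(p-1)-N}$. The last step holds because $\frac4{p-1}-N+2>0$.
\end{itemize}
\end{rem}

\section{Uniqueness of multi-peak solutions for ring-shaped potentials}
Assume $(R)$, and put $R=A/\eps$ and $\ell=K\log R$ with $K$ large. The symbol $\varrho$ denotes any quantity of the form $R^Ce^{-c\ell}$, where $c,C>0$ are independent of $K$ and of the number of peaks. These constants may change from line to line. Thus $\varrho$ absorbs powers of $R$, and of $k\le R$, and $\varrho\to0$ once $K$ is large enough. We fix $K$ first, then $c_0$, then $c_1$.

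\begin{lem}\label{sep}
If $c_1$ is small, then for small $\eps$ the solutions in Theorem \ref{T4}(ii) satisfy $\Sigma\subset\bigcup_{j=1}^kB_C(P_j)$, where
\[
P_j\in\Sigma,\qquad\big||P_j|-R\big|\le C,\qquad|P_j-P_l|\ge4\ell\ \ (j\ne l),\qquad1\le k\le Cc_1\frac R{\log R}.
\]
\end{lem}

\begin{proof}
The set $\Sigma$ is nonempty and lies within $o(R)$ of the circle $|y|=R$. By Lemma \ref{est}(iii), both components of $u$ are bounded below on $\Sigma$. By Harnack's inequality and the mass bound, $\Sigma$ is covered by $Cc_1R/\log R$ unit discs. Say that two points of $\Sigma$ are in the same \emph{cluster} if a chain in $\Sigma$ with steps at most $4\ell$ joins them. We must show that each cluster has bounded diameter and is at bounded distance from the circle.

\emph{Step 1: angular width.} Use the conformal coordinates $y=Re^{(t_1+\mathrm it_2)/R}$. On the strip $D=\{|t_1|<R\}$, $u$ solves \eqref{eq} with $Q=e^{2t_1/R}$ and with $W$ replaced by $QW$. These coefficients satisfy \eqref{coef} and do not depend on $t_2$. So $g=0$ for $e=e_2$.

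The projection of $\Sigma$ to the $t_2$ axis misses an interval of length $2L$, where $L=K_1\log R$ and $K_1\to\infty$ as $c_1\to0$. After a rotation this interval is $(-L,L)$. Take $\eta=1$ on
\[
\{|t_1|\le R/4,\ 0\le t_2\le2\pi R,\ |\xi|\le R\},
\]
with support in the unit neighborhood of this set. On the support of $\nabla\eta$ we have $d+|\xi|\ge L-1$. So \eqref{I2} and Lemma \ref{est}(i) give
\[
\int\eta^2\zeta_1^2|\nabla\Gamma_1|^2dz\le R^Ce^{-2\sigma L}.
\]

Let $\overline\Gamma(P)$ be the mean of $\Gamma_1$ over the unit ball centered at $(P,0)$. Let $P,P'$ be consecutive points of a chain. By Lemma \ref{est}(ii), $\zeta_1\ge e^{-C\ell}$ on the unit neighborhood of the segment between $(P,0)$ and $(P',0)$. If $K_1$ is large compared with $K$, no chain crosses the gap, and
\[
|\overline\Gamma(P)-\overline\Gamma(P')|\le R^Ce^{C\ell-\sigma L}\le R^{-3}.
\]
A shortest chain has at most $R^2$ steps, so $\overline\Gamma$ oscillates by at most $1$ on a cluster. By \eqref{center} and Lemma \ref{est}, $|\overline\Gamma(P)-t_2(P)|\le C$ on $\Sigma$. Hence $t_2$ oscillates by at most $C$ on each cluster.

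\emph{Step 2: radial position.} Rotate a given cluster $\mathcal C$ into $\{|y_2|\le C,\ y_1>0\}$. Now use the extension in the variable $y$, with $D=\R^2$. Apply \eqref{I2} with $e=e_1$ and $t_0=R$. Take $\eta=1$ on the $\ell$-neighborhood of $\mathcal C\times\{0\}$, with support in its $2\ell$-neighborhood. On this support $d={\rm dist}(\cdot,\mathcal C)$, so the right side of \eqref{I2} is at most $\varrho$.

Put $t=y_1-R$. On the support of $\eta$ we have $|y|-R=t+o(1)$ and $\eps t=o(1)$. By $(R)$,
\[
t\,\partial_1W_i=\eps^q\big(qb_i|t|^q+o(\la t\ra^q)\big),\qquad|\partial_1W_i|\le C\eps^q\la t\ra^{q-1}.
\]
Choose a maximal $2$-separated subset of $\mathcal C$, and let $t_n$ be the values of $t$ at its points. As in Lemma \ref{confine}, we obtain
\[
\sum_n\big(c|t_n|^q-o(1)\la t_n\ra^q-C\la t_n\ra^{q-1}\big)\le\eps^{-q}\varrho\le1 .
\]
Since $|y_2|\le C$ on $\mathcal C$, only boundedly many terms are negative, and these terms are bounded. Hence $|t_n|\le C$ for all $n$.
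\end{proof}

It follows that $|u|\le Ce^{-\sigma d}$ on $\R^2$. Let $\chi_j$ cut off between the radii $\ell$ and $2\ell$ around $P_j$. Then
\begin{equation}\label{cut}
\|\cP(\chi_ju)\|_2\le\varrho,\qquad\Big\|u-\sum_j\chi_ju\Big\|\le\varrho .
\end{equation}
For any choice of $j=j(\eps)$, a rotation of $\chi_ju$ is a peak along a subsequence, as in the proof of Theorem \ref{T1}. By Lemma \ref{loc}(i), the rotation can be chosen so that it is a peak at $0$.

In particular, a suitably rotated ground state $\Phi$ is a peak at $0$. Write $\Phi^\alpha(r,\theta)=\Phi(r,\theta-\alpha)$. The orthogonality required in Lemma \ref{loc}(ii) is achieved by minimizing the $L^2$ distance to $\Phi^\alpha$ over $\alpha$. So the mirror image of $\Phi$ equals $\Phi^\alpha$ for some $\alpha=o(1/R)$. After rotating by $\alpha/2$ we may assume that $\Phi$ is even in $\theta$.

In the same way, \eqref{cut} and Lemma \ref{loc}(ii), applied to the worst $j$ for each $\eps$, give angles $\alpha_1<\dots<\alpha_k<\alpha_{k+1}:=\alpha_1+2\pi$ with
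\begin{equation}\label{approx}
\Big\|u-\sum_j\Phi^{\alpha_j}\Big\|\le\varrho,\qquad\alpha_{j+1}-\alpha_j\ge3\ell/R .
\end{equation}

Since $W$ is radial, the equation of $\Phi$ may be differentiated in $\theta$. Interior estimates and Harnack's inequality on balls of radius $(R+|y|)^{-C}$ give
\begin{equation}\label{dth}
|\partial_\theta^n\Phi|+|\nabla\partial_\theta^n\Phi|\le(R+|y|)^C|\Phi|,\qquad0\le n\le3 .
\end{equation}
The interaction between two peaks will be expressed through
\[
H(\theta)=\int_0^\infty|\Phi_\theta(r,\theta)|^2\,\frac{dr}r .
\]
We need no asymptotic formula for $H$, only the properties in the next lemma. We also use
\[
\cE(\theta)=\int_0^\infty\big(|\Phi_r|^2+W\Phi\cdot\Phi\big)r\,dr,\quad\cF(\theta)=\int_0^\infty F(\Phi)\,r\,dr,\quad G(\theta)=\int_0^\infty\Phi\cdot\Phi_\theta\,\frac{dr}r .
\]
The equation reads $\Phi_{\theta\theta}=-(r\partial_r)^2\Phi+r^2(W\Phi-f(\Phi))$. Multiplying it by $\Phi_\theta$ and by $\Phi$ gives, for a constant $\tau$,
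\begin{equation}\label{ham}
\cE-2\cF=H+\tau,\qquad G'=H+\cE-4\cF=2H+\tau-2\cF .
\end{equation}

\begin{lem}\label{H}
The function $H$ is convex and nonincreasing on $[\ell/(2R),\pi]$, and $H(\pi)=0$. If $\ell/(2R)\le\vartheta\le\pi/2$, then
\[
|\Phi(r,\theta)|^2\le CH(\vartheta)\qquad\text{for all }r\ge0\text{ and }\vartheta\le|\theta|\le\pi .
\]
\end{lem}

\begin{proof}
On the rays under consideration $\Phi$ is uniformly small, so $f'(\Phi)\le W$ and $4\cF\le\cE/2$. Differentiating the equation in $\theta$, we find
\[
\tfrac12H''=\int_0^\infty|\Phi_{\theta\theta}|^2\frac{dr}r+\int_0^\infty\big(|\Phi_{r\theta}|^2+(W-f'(\Phi))\Phi_\theta\cdot\Phi_\theta\big)r\,dr\ge0 .
\]
By evenness $H(\pi)=G(\pi)=0$. Since $H\ge0$, it is nonincreasing.

By \eqref{ham}, $\frac34\cE\le H+\tau\le\cE$. Taking $\theta=\pi$ shows that $\tau>0$. Also $G'\ge\cE/2\ge\tau/2$, so $|G(\pi/2)|\ge\pi\tau/4$. The one-dimensional Sobolev inequality for $r\ge1$, and Harnack's inequality near the origin, give
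\[
\sup_r|\Phi(r,\theta)|^2+\sup_{B_1}|\nabla\Phi|^2\le C\cE(\theta).
\]
Split the integral defining $G(\pi/2)$ at $r=t\in(0,1)$. With all functions evaluated at $\pi/2$,
\[
\tau\le Ct\,\cE+Ct^{-1}(H\cE)^{1/2}\le Ct(H+\tau)+Ct^{-3}H .
\]
A small fixed $t$ gives $\tau\le CH(\pi/2)$. Thus $|\Phi(r,\theta)|^2\le C(H(|\theta|)+\tau)\le CH(\vartheta)$.
\end{proof}

Put $I(\Theta)=H(\Theta/2)$. By convexity and $I(2\pi)=0$,
\begin{equation}\label{Iprime}
-I'(\Theta)\ge I(\Theta)/(2\pi)\qquad\text{for }\ell/R\le\Theta<2\pi .
\end{equation}
Let $k\ge2$, and let $\alpha=(\alpha_j)$ have all its gaps $\alpha_{j+1}-\alpha_j$ at least $\Theta_*$, where $\ell/R\le\Theta_*\le\pi$. Let $\Theta_{jl}\in(0,2\pi)$ be the counterclockwise angle from $\alpha_j$ to $\alpha_l$. Define
\begin{gather*}
\Phi^j=\Phi^{\alpha_j},\qquad Z_j=\partial_\theta\Phi^j,\qquad\Psi=\sum_j\Phi^j,\qquad E=f(\Psi)-\sum_jf(\Phi^j),\qquad\mathbb L=\cP'(\Psi),\\
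\fm=I(\Theta_*)^{1/2},\qquad\cG_j(\alpha)=\sum_{l\ne j}\big(I(\Theta_{jl})-I(\Theta_{lj})\big).
\end{gather*}
By Lemma \ref{H} and the decay of $\Phi$, we have $0<\fm\le\varrho$.

\begin{lem}\label{red}
For every $\phi$ of finite norm,
\begin{equation}\label{inv}
\|\phi\|\le R^C\Big(\|\mathbb L\phi\|_2+\sum_j|\la\phi,Z_j\ra|\Big).
\end{equation}
Moreover
\begin{equation}\label{err}
\|E\|_2+\|\mathbb LZ_j\|_2\le\varrho\fm,\qquad|\la E,Z_j\ra+2\cG_j(\alpha)|\le\varrho\fm^2 .
\end{equation}
The first derivatives of $E$, $\mathbb LZ_j$ and $\la E,Z_j\ra+2\cG_j$ with respect to $\alpha$ obey the same bounds.
\end{lem}

\begin{proof}
\emph{Step 1: the linear estimate.} Let $\mathcal K=(-\Delta+W)^{-1}$. Put $\phi^j=\mathcal Kf'(\Phi^j)\phi$ and $\phi^0=\phi-\sum_{j\ge1}\phi^j$. Since $\|f'(\Psi)-\sum_jf'(\Phi^j)\|_\infty\le\varrho$, we have $\|\phi^0\|\le C\|\mathbb L\phi\|_2+\varrho\|\phi\|$. The kernel of $\mathcal K$ is dominated by that of $(-\Delta+\mu)^{-1}$. So for $l\ne j$ and $l\ge1$,
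\[
\|f'(\Phi^j)\phi^l\|_2+|\la\phi^l,Z_j\ra|\le\varrho\|\phi\| .
\]
Now $\cP'(\Phi^j)\phi^j=f'(\Phi^j)(\phi-\phi^j)$. Applying Lemma \ref{loc}(iii) to each $\phi^j$ and summing gives \eqref{inv}.

\emph{Step 2: products of different peaks.} Let $O_j=Re^{\mathrm i\alpha_j}$. The sectors $\{|\theta-\alpha_j|<\Theta_*/2\}$ are disjoint, and the $j$th contains $B_{\ell/4}(O_j)$. By Lemma \ref{H}, $|\Phi^j|\le C\fm$ outside the $j$th sector. We claim that
\begin{equation}\label{pair}
|\Phi^j||\Phi^l|\le\varrho\fm\big(e^{-c|y-O_j|}+e^{-c|y-O_l|}\big),\qquad j\ne l .
\end{equation}
By symmetry we may assume that $y$ is outside the $l$th sector. If $|y-O_j|\ge\ell/8$, use the decay of $\Phi^j$. Otherwise, on $B_{\ell/8}(y)$ we have $|\Phi^l|\le C\fm$ and $\Delta\Phi^l_i\ge\frac\mu2\Phi^l_i$, so $|\Phi^l(y)|\le\varrho\fm$. This proves \eqref{pair}.

Every monomial in $E$ and in $\mathbb LZ_j=(f'(\Phi^j)-f'(\Psi))Z_j$ contains two different peaks. So \eqref{pair} and \eqref{dth} give the first bound in \eqref{err}.

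Each monomial in $E\cdot Z_j$ has four peak indices. Unless three of them coincide, they split into two pairs of distinct indices, and the integral is $O(\varrho\fm^2)$. The remaining monomials add up to
\[
\sum_{l\ne j}\Upsilon(\Theta_{jl}),\qquad\Upsilon(\Theta)=\int f'(\Phi)\Phi_\theta\cdot\Phi^\Theta\,dy .
\]

\emph{Step 3: the pair force.} Let $\Pi$ be the half-plane $\Theta/2-\pi<\theta<\Theta/2$. By evenness, $\Phi^\Theta=\Phi$ and $\partial_\theta\Phi^\Theta=-\Phi_\theta$ on $\partial\Pi$. Green's formula for $\Phi_\theta$ and $\Phi^\Theta$ on $\Pi$ therefore gives
\[
\Upsilon(\Theta)=-G'\big(\tfrac\Theta2\big)+G'\big(\pi-\tfrac\Theta2\big)+\int_\Pi\Phi_\theta\cdot f(\Phi^\Theta)+\int_{\R^2\setminus\Pi}f'(\Phi)\Phi_\theta\cdot\Phi^\Theta .
\]
Insert $G'=2H+\tau-2\cF$. In the two integrals, and in the terms with $\cF$, three factors are $O(\fm)$ up to the weights in \eqref{dth}. The fourth factor decays exponentially. Hence
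\[
\Upsilon(\Theta)=-2I(\Theta)+2I(2\pi-\Theta)+O(R^C\fm^3)\qquad\text{for }\Theta_*\le\Theta\le2\pi-\Theta_* .
\]
This proves the second bound in \eqref{err}.

A derivative in $\alpha$ either puts one more $\partial_\theta$ on a factor or produces an integral of the same monomial over $\partial\Pi$. By \eqref{dth}, all the bounds persist.
\end{proof}

\noindent{\bf Proof of Theorem \ref{T4}.}
For $k=1$ take $u_{\eps,1}(x)=\Phi(x/\eps)$. In this case (ii) follows from Lemma \ref{loc}(ii) with $v=u$. So let $k\ge2$. The function $\Psi+\phi$ is a solution if and only if
\begin{equation}\label{LS}
\mathbb L\phi=E+\mathcal N(\phi),\qquad\mathcal N(\phi)=f(\Psi+\phi)-f(\Psi)-f'(\Psi)\phi .
\end{equation}
On the unit ball, Sobolev's inequality gives $\|\mathcal N(\phi)-\mathcal N(\tilde\phi)\|_2\le C(\|\phi\|+\|\tilde\phi\|)\|\phi-\tilde\phi\|$.

\emph{Step 1: existence.} Take $\alpha_j'=2\pi(j-1)/k$. The gaps are at least $\ell/R$ if $c_0$ is small. Functions with dihedral symmetry are orthogonal to every $Z_j$. By \eqref{inv}, the self-adjoint operator $\mathbb L$ is invertible on them, with inverse of norm at most $R^C$. The contraction principle gives a symmetric solution $\phi'$ of \eqref{LS} with $\|\phi'\|\le\varrho\,I(2\pi/k)^{1/2}$.

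Elliptic estimates give $\|\phi'\|_\infty\to0$, and hence the convergence in (i). Since $w_1/w_2$ is constant, both components of $\Psi+\phi'$ are $o(1)$ wherever one of them is negative. Testing with the negative parts shows that these vanish. The strong maximum principle then gives positivity.

\emph{Step 2: the balance of forces.} Let $u$ be as in (ii). If $c_1$ is small, its number $k$ of peaks is in the range of (i). At the angles in \eqref{approx}, the map $\alpha\mapsto(\la u-\Psi,Z_j\ra)_j$ is $O(\varrho)$, and its Jacobian is $\|\Phi_\theta\|_2^2\,{\rm Id}+O(\varrho)$. Its second derivatives are $O(R^C)$. So after moving $\alpha$ by $O(\varrho)$ we have
\[
u=\Psi+\phi,\qquad\la\phi,Z_j\ra=0,\qquad\|\phi\|\le\varrho .
\]
Rotate so that $\alpha_1=0$. Let $\Theta_*$ and $\Theta^*$ be the smallest and largest gaps, so that $\Theta_*\le2\pi/k\le\Theta^*$. Lemma \ref{red} and \eqref{LS} improve the last bound to $\|\phi\|\le\varrho\fm$. Pairing \eqref{LS} with $Z_j$ gives
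\begin{equation}\label{bal}
\la E,Z_j\ra=\la\phi,\mathbb LZ_j\ra-\la\mathcal N(\phi),Z_j\ra .
\end{equation}
Hence $|\cG_j(\alpha)|\le\varrho\fm^2$.

Let $T_j$ be the sum of $I(\Theta_{nl})$ over the ordered pairs $n\ne l$ whose counterclockwise arc contains the gap $(\alpha_j,\alpha_{j+1})$. Then
\[
T_j-T_{j-1}=\cG_j(\alpha),\qquad I(\alpha_{j+1}-\alpha_j)\le T_j\le k^2I(\alpha_{j+1}-\alpha_j).
\]
Comparing the smallest gap with the largest, we get $\fm^2\le k^2I(\Theta^*)+\varrho\fm^2$. By \eqref{Iprime},
\begin{equation}\label{coer}
-I'\ge\frac{\fm^2}{4\pi k^2}\qquad\text{on }[\Theta_*,\Theta^*].
\end{equation}

\emph{Step 3: comparison with the polygon.} Put $\nu=\alpha-\alpha'$, so that $\nu_1=\nu_{k+1}=0$. Along the segment from $\alpha$ to $\alpha'$ all gaps lie in $[\Theta_*,\Theta^*]$. So Lemma \ref{red} holds on this segment with the same $\fm$, and $\|\phi'\|\le\varrho\fm$. Subtract the two versions of \eqref{LS} and of the orthogonality conditions. With $\mathbb L$ and $Z_j$ taken at $\alpha$, this gives
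\[
\|\mathbb L(\phi-\phi')\|_2+\sum_j|\la\phi-\phi',Z_j\ra|\le\varrho\fm|\nu|+\varrho\|\phi-\phi'\| .
\]
By \eqref{inv}, $\|\phi-\phi'\|\le\varrho\fm|\nu|$. Subtracting the two versions of \eqref{bal} now yields
\begin{equation}\label{upper}
|\cG_j(\alpha)-\cG_j(\alpha')|\le\varrho\fm^2|\nu| .
\end{equation}

We finish with the classical convexity argument for points on a circle (compare \cite{FT}). Since $\Theta_{jl}-\Theta'_{jl}=\nu_l-\nu_j$,
\[
\sum_j\nu_j\big(\cG_j(\alpha)-\cG_j(\alpha')\big)=-\sum_{j\ne l}(\Theta_{jl}-\Theta_{jl}')\big(I(\Theta_{jl})-I(\Theta'_{jl})\big).
\]
As $I$ is nonincreasing, every pair contributes a nonnegative amount. Keeping only the consecutive pairs and using \eqref{coer}, we find that this expression is at least
\[
\frac{\fm^2}{4\pi k^2}\sum_j(\nu_{j+1}-\nu_j)^2\ge\frac{\fm^2}{4\pi k^4}|\nu|^2 .
\]
Together with \eqref{upper} and $k\le R$, this gives $|\nu|^2\le\varrho|\nu|^2$. Hence $\alpha=\alpha'$ and $\phi=\phi'$. So $u_\eps$ is a rotation of $u_{\eps,k}$.\qed

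\end{document}
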